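\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\AM}{\mathsf{AM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}^1}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exple}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Absolute moved cones and lattice completions]{Absolute moved cones and lattice completions of noncrossing partition posets in arbitrary Coxeter groups}
\author{Claude}
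\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a Coxeter element in a Coxeter group $W$ of rank $n$. When $W$ is infinite, the noncrossing partition poset $[1,c]_T$ is infinite and often fails to be a lattice. We describe this failure for all $W$ and $c$. To every family of noncrossing partitions we attach a finite quiver, read off from an intersection of simplicial cones, and we prove that the maximal lower bounds of the family correspond to the maximal acyclic sets of vertices. The number of these bounds is controlled by $n$ alone. So is the height of the Dedekind--MacNeille completion of $[1,c]_T$. Every noncrossing partition poset thus embeds in a lattice of finite height, which McCammond and Sulway had obtained in affine type.

We also show that the elements lying between two families form an empty or contractible poset. Finally we prove Gobet's conjecture that $[1,c]_T$ embeds in the poset of reflection subgroups, and we disprove his conjecture on reduced expressions in these subgroups.
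\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of rank $n$, with set of reflections $T$, and let $c$ be a Coxeter element. The interval $[1,c]_T$ in the absolute order is the poset of noncrossing partitions of $W$. It defines the dual Artin group, and this group is quasi-Garside as soon as $[1,c]_T$ is a lattice. The existence of meets is therefore a central question in the dual approach to Artin groups~\cite{Paolini}.

Meets exist when $W$ is finite~\cite{Bessis,BW}, universal~\cite{Bessis_free} or of rank three~\cite{DPS,Gobet_dih}, and in a few affine cases~\cite{Dig1,Dig2}. In the other affine cases some meets are missing~\cite{McCammond}. McCammond and Sulway~\cite{MS} repaired this by enlarging $[1,c]_T$ to a lattice of finite height, which was the key to the structure of affine Artin groups; see also~\cite{PS,YZ}. Their construction relies on Euclidean geometry. Gobet~\cite{Gobet} recently found non-affine examples where the lattice property fails, and showed that bowties never occur in two successive ranks. To our knowledge it was not known in general whether two elements have only finitely many maximal lower bounds, or whether $[1,c]_T$ fits inside any lattice of finite height.

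\medskip

We answer both questions. Gobet attaches to $x\in[1,c]_T$ its \emph{absolute moved space} $\AM(x)$, spanned by the roots of the reflections below $x$. This space determines $x$, but inclusions between such spaces do not determine the order. We use instead the \emph{absolute moved cone} $C(x)$, generated by the same positive roots. It is simplicial by a theorem of Wegener~\cite{Wegener}, and we write $\Pi(x)$ for the set of roots spanning its edges.

For a nonempty subset $X\subseteq[1,c]_T$, set $C_X=\bigcap_{x\in X}C(x)$. Let $\Delta_X$ be the following quiver. Its vertices are the positive roots $\beta$ with $s_\beta\leq_T c$ that span an extremal ray of $C_X$. There is an arrow $\beta\to\gamma$ when $\beta\neq\gamma$ and $\varphi(\beta,\gamma)\neq0$, where $\varphi$ is the Euler form of $c$. A set of vertices is \emph{acyclic} if it contains no oriented cycle.

\begin{theorem}[Theorem~\ref{thm:quiver}]\label{main_1}
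Let $(W,S)$ be a Coxeter system, $c$ a Coxeter element and $X\subseteq[1,c]_T$ a nonempty subset. The quiver $\Delta_X$ is finite, and $m\mapsto\Pi(m)$ is a bijection from the maximal lower bounds of $X$ to the maximal acyclic subsets of $\Delta_X$. In particular, $X$ has a meet if and only if $\Delta_X$ has no oriented cycle.
\end{theorem}

Every finite quiver without loops or repeated arrows occurs as some $\Delta_X$ (Proposition~\ref{prop:univ}). In a given rank, however, the failure of the lattice property is uniformly bounded.

\begin{theorem}[Theorem~\ref{thm:finite}]\label{main_2}
Let $(W,S)$ be a Coxeter system of rank $n$ and $c$ a Coxeter element.
\begin{enumerate}
\item Two elements of $[1,c]_T$ have at most $4^n$ maximal lower bounds, and an arbitrary subset has at most $4^{n^2}$. The same holds for minimal upper bounds.
\item The poset $[1,c]_T$ embeds in a lattice of height at most $4^{n^2}$, by a map preserving all meets and joins that exist.
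\end{enumerate}
\end{theorem}

In a lattice of finite height, the elements lying above one family and below another form an interval, if there are any. This remains true up to homotopy.

\begin{theorem}[Theorem~\ref{thm:contractible}]\label{main_3}
For nonempty subsets $X,Y\subseteq[1,c]_T$, the poset of all $z$ with $y\leq_Tz\leq_Tx$ for every $y\in Y$ and $x\in X$ is empty or contractible.
\end{theorem}

Let $T(x)$ be the set of reflections below $x$, and let $P(x)=\langle T(x)\rangle$. The next result contains~\cite[Conjecture 6.3]{Gobet}.

\begin{theorem}[Theorem~\ref{thm:embed}]\label{main_4}
For $x,y\in[1,c]_T$ we have
\[y\leq_Tx\iff T(y)\subseteq T(x)\iff P(y)\subseteq P(x)\iff C(y)\subseteq C(x).\]
\end{theorem}

By contrast, \cite[Conjecture 6.6]{Gobet} is false (Proposition~\ref{prop:counter}).

Two limits of these results should be stated. Theorem~\ref{main_1} decides whether a given family has a meet, but we do not classify the Coxeter diagrams for which all meets exist. Theorem~\ref{main_2} generalizes only the order-theoretic part of~\cite{MS}: we do not construct a Garside group from the completion.

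\medskip

Several of our tools have precedents. Intersecting cones to find meets is the idea behind Brady and Watt's proof in finite type~\cite{BW}. The orders $\sqsubset$ and $\ll$ of Section~\ref{sec:cones}, and their relation to the Bruhat order and the Kreweras complement, were studied for finite $W$ by Biane and Josuat-Verg\`es~\cite{BJV}, after Belinschi and Nica~\cite{BN} in type $A$. For quivers, Proposition~\ref{prop:boolean} goes back to Schofield~\cite{Schofield}. There the cones $C(x)$ are domains of semi-invariants~\cite{IOTW}, the link between extremal rays and stable representations is due to Derksen and Weyman~\cite{DW}, and intersections of semistable subcategories in tame type were described in~\cite{IPT}. We use Wegener's theorem and his unfolding~\cite{Wegener} as they stand.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the results we need. Section~\ref{sec:cones} introduces absolute moved cones. In Section~\ref{sec:bounds} we prove Theorems~\ref{main_2} and~\ref{main_3} by root combinatorics alone. Section~\ref{sec:maps} brings in quiver representations to prove Theorems~\ref{main_4} and~\ref{main_1}. Section~\ref{sec:appl} contains applications, and Section~\ref{sec:questions} some open questions.

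\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and absolute order}
Throughout, $S$ is finite. Let $V$ be the geometric representation of $W$ and $B$ the Tits form, so that $B(\beta,\beta)=1$ for every root $\beta$. We write $\alpha_t$ for the positive root of $t\in T$, and $s_\beta$ for the reflection with root $\beta$. The reflection length is $\ell_T$. We abbreviate $\leq_T$ to $\leq$, so $u\leq v$ means $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$.

Fix a Coxeter element $c=s_1\cdots s_n$. Then $\ell_T(c)=n$. Every subword of a $T$-reduced expression of $z$ is a $T$-reduced expression of an element of $[1,z]_T$. The \emph{Kreweras complement} $x\mapsto x^{-1}z$ is an anti-automorphism of $[1,z]_T$. In particular, statements about lower bounds in $[1,c]_T$ have counterparts for upper bounds.

\subsection{The Euler form and absolute moved spaces}
The \emph{Euler form} $\varphi$ is the bilinear form on $V$ such that $\varphi(\alpha_{s_i},\alpha_{s_j})$ equals $0$ for $i<j$, equals $1$ for $i=j$, and equals $2B(\alpha_{s_i},\alpha_{s_j})$ for $i>j$. Note that $\varphi(u,u)=B(u,u)$.

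\begin{theorem}[{\cite[Lemma 3.1, Proposition 3.7, Theorem 4.1]{Gobet}}]\label{thm:gobet}
Let $t_1\cdots t_k$ be a $T$-reduced expression of $x\in[1,c]_T$. The roots $\alpha_{t_i}$ form a basis of $\AM(x)$, and $\varphi(\alpha_{t_i},\alpha_{t_j})=0$ for $i<j$. The map $x\mapsto\AM(x)$ is injective on $[1,c]_T$.
\end{theorem}

The matrix of $\varphi$ in such a basis is unitriangular. Hence, for $x\leq z\leq c$, we have $\AM(z)=\AM(x)\oplus\AM(x^{-1}z)$ and
\begin{equation}\label{eq:perp}
\AM(x)=\{u\in\AM(z)\mid\varphi(u,v)=0\text{ for all }v\in\AM(x^{-1}z)\}.
\end{equation}

\subsection{Reflection subgroups}
A reflection subgroup $W'$ is a Coxeter group with a canonical set of generators, and we use the following facts from~\cite{Dyer}. The reflections of $W'$ are the elements of $W'\cap T$. Their positive roots are nonnegative combinations of the roots of the canonical generators. For $w\in W'$ and $t\in W'\cap T$, the root $w(\alpha_t)$ is negative exactly when $wt$ is shorter than $w$ in the canonical generators. Any subset of the canonical generators is canonical for the subgroup it generates.

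\begin{theorem}[Wegener, {\cite[Main Theorem]{Wegener}}]\label{thm:wegener}
Let $x\in[1,c]_T$ and $k=\ell_T(x)$. The group $P(x)$ is generated by the letters of any $T$-reduced expression of $x$. It has $k$ canonical generators, and $x$ is their product in a suitable order.
\end{theorem}

Write this product as $x=s_{\beta_1}\cdots s_{\beta_k}$ with $\beta_i$ positive, and set $\Pi(x)=\{\beta_1,\dots,\beta_k\}$. This is a basis of $\AM(x)$. Put
\begin{equation}\label{eq:inv}
\begin{aligned}
\gamma_i&=s_{\beta_k}\cdots s_{\beta_{i+1}}(\beta_i)\ \in\ \beta_i+\textstyle\sum_{j>i}\R_{\geq0}\beta_j,\\
\delta_i&=s_{\beta_1}\cdots s_{\beta_{i-1}}(\beta_i)\ \in\ \beta_i+\textstyle\sum_{j<i}\R_{\geq0}\beta_j.
\end{aligned}
\end{equation}
Then $x(\gamma_i)=-\delta_i$. The $\gamma_i$ are exactly the positive roots of $P(x)$ made negative by $x$, and the $\delta_i$ are those made negative by $x^{-1}$. The element $xs_{\gamma_i}=s_{\delta_i}x$ is obtained from $s_{\beta_1}\cdots s_{\beta_k}$ by deleting the $i$th letter.

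\section{Absolute moved cones}\label{sec:cones}

\subsection{Definition and faces}
A \emph{face} of a convex cone $C$ is a convex subcone $F$ such that $u,v\in C$ and $u+v\in F$ imply $u,v\in F$. The \emph{interior} of a cone always means its interior inside its linear span.

\begin{definition}
The \emph{absolute moved cone} of $x\in[1,c]_T$ is
\[C(x)=\sum_{t\in T(x)}\R_{\geq0}\,\alpha_t=\sum_{\beta\in\Pi(x)}\R_{\geq0}\,\beta .\]
\end{definition}

It is simplicial and spans $\AM(x)$, so it determines $x$. By the facts recalled above,
\begin{equation}\label{eq:impl}
y\leq x\ \Longrightarrow\ T(y)\subseteq T(x)\ \Longrightarrow\ P(y)\subseteq P(x)\ \Longrightarrow\ C(y)\subseteq C(x).
\end{equation}

\begin{exple}
Let $W$ be of type $\widetilde A_3$, with $c=s_1s_2s_3s_4$ taken in cyclic order. The element $x$ of~\cite[Example 4.2]{Gobet} has $\Pi(x)=\{\alpha_1+\alpha_2,\ \alpha_3+\alpha_4,\ \alpha_1+\alpha_4\}$. The reflection $s_2s_3s_2$ lies below $c$ but not below $x$. Its root $\alpha_2+\alpha_3$ belongs to $\AM(x)$, with coordinates $(1,1,-1)$, and so lies outside $C(x)$.
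\end{exple}

For $J\subseteq\Pi(x)$, let $x_J$ be the subword of $s_{\beta_1}\cdots s_{\beta_k}$ on the roots in $J$. Then $x_J\leq x$ and $\Pi(x_J)=J$ by Theorem~\ref{thm:wegener}. The cones $C(x_J)$ are the faces of $C(x)$.

\begin{definition}
Let $x,y\in[1,c]_T$. We write $y\sqsubset x$ if $\Pi(y)\subseteq\Pi(x)$, that is, if $y=x_J$ for some $J$. We write $y\ll x$ if $y\leq x$ and $C(y)$ meets the interior of $C(x)$.
\end{definition}

Both relations are partial orders. For $\ll$, note that when $x\ll z$ the whole interior of $C(x)$ lies in the interior of $C(z)$. Also, if $y\leq x\leq z$ and $y\ll z$, then $x\ll z$.

\begin{lemma}\label{lem:support}
Let $y\leq x\leq c$ and $J\subseteq\Pi(x)$. If $C(y)\subseteq C(x_J)$, then $y\leq x_J$.
\end{lemma}

\begin{proof}
By induction we may assume that $J=\Pi(x)\setminus\{\beta_l\}$. Let $\lambda$ be the coordinate form of $\beta_l$ on $\AM(x)$, and let $y'=y^{-1}x$. Since $\lambda$ vanishes on $\AM(y)$, it is invariant under $y$. Thus $\lambda(x(u))=\lambda(y'(u))$ for $u\in\AM(x)$.

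The form $\lambda$ is nonnegative on $\Pi(y')$. It is positive on some element of $\Pi(y')$, because $\AM(x)=\AM(y)\oplus\AM(y')$. Applying~\eqref{eq:inv} to $y'$, we find a positive root $\gamma$ with
\[s_\gamma\leq y',\qquad\lambda(\gamma)>0,\qquad\lambda(x(\gamma))=\lambda(y'(\gamma))<0.\]
So $\gamma$ is a positive root of $P(x)$ made negative by $x$. In the notation~\eqref{eq:inv} for $x$, it is some $\gamma_j$. Now $\lambda(\gamma_j)>0$ gives $j\leq l$, and $\lambda(\delta_j)>0$ gives $j\geq l$. Hence $x_J=xs_\gamma=y\cdot(y's_\gamma)$. Reflection lengths add in this product, so $y\leq x_J$.
\end{proof}

For $y\leq x$, the \emph{support} $\supp_x(y)$ is the element $x_J$ whose cone is the smallest face of $C(x)$ containing $C(y)$. The lemma gives
\[y\ll\supp_x(y)\sqsubset x.\]

\subsection{Behaviour under the Kreweras complement}

\begin{lemma}\label{lem:cover}
Let $x\leq c$, and let $y=xr=r'x$ with $r,r'\in T(x)$. Exactly one of $y\sqsubset x$ and $y\ll x$ holds, and
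\[y\sqsubset x\iff x(\alpha_r)<0\iff x^{-1}(\alpha_{r'})<0.\]
\end{lemma}

\begin{proof}
As $x$ covers $y$, the support $\supp_x(y)$ is either $y$ or $x$. This gives the first claim. We have $y\sqsubset x$ exactly when $y$ arises from $s_{\beta_1}\cdots s_{\beta_k}$ by deleting one letter. This means that $\alpha_r=\gamma_i$, or equivalently $\alpha_{r'}=\delta_i$, for some $i$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $x\ll z\leq c$, and let $r$ be a reflection below $x^{-1}z$. Then
\[x\ll xr\iff(xr)^{-1}z\sqsubset x^{-1}z.\]
\end{lemma}

\begin{proof}
Let $\beta=x(\alpha_r)$, a root of $P(z)$. We have $xr(\alpha_r)=-\beta$ and $(x^{-1}z)^{-1}(\alpha_r)=z^{-1}(\beta)$. By Lemma~\ref{lem:cover}, the left-hand condition says that $\beta<0$, and the right-hand one says that $z^{-1}(\beta)<0$.

Suppose that $\beta$ and $z^{-1}(\beta)$ have opposite signs. Then $\pm\beta$ is one of the roots $\delta_i$ of $z$, so $C(s_\beta z)$ is a facet of $C(z)$. But $s_\beta z=x\cdot(xr)^{-1}z$, and reflection lengths add in this product. Hence $x\leq s_\beta z$, and $C(x)$ lies in a facet of $C(z)$. This contradicts $x\ll z$.
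\end{proof}

\begin{prop}\label{prop:boolean}
Let $y\ll z\leq c$ and $y\leq x\leq z$. Then $y\ll x$ if and only if $x^{-1}z\sqsubset y^{-1}z$.
\end{prop}

\begin{proof}
Assume that $x^{-1}z\sqsubset y^{-1}z$. Remove roots one at a time to pass from $\Pi(y^{-1}z)$ to $\Pi(x^{-1}z)$. Undoing the Kreweras complement gives a saturated chain $y=x_0<x_1<\dots<x_p=x$ with $x_{i+1}^{-1}z\sqsubset x_i^{-1}z$. Each $x_i$ satisfies $x_i\ll z$. By Lemma~\ref{lem:swap} we have $x_i\ll x_{i+1}$ for all $i$, so $y\ll x$.

Conversely, assume that $y\ll x$. Apply the previous paragraph with $x$ in place of $z$, to the relation $1\sqsubset y^{-1}x$. It produces a saturated chain $y=x_0\ll x_1\ll\dots\ll x_p=x$. Lemma~\ref{lem:swap}, now applied in $z$, gives $x_{i+1}^{-1}z\sqsubset x_i^{-1}z$ for all $i$.
\end{proof}

\begin{cor}\label{cor:meet}
Let $(x_i)$ be a nonempty family in $[1,c]_T$, and suppose that $y\ll x_i$ for all $i$. There is $m\in[1,c]_T$ such that
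\[y\ll m,\qquad m\leq x_i\text{ for all }i,\qquad\AM(m)=\bigcap_i\AM(x_i).\]
More precisely, let $z=\supp_c(y)$. Then $x_i\leq z$, each $J_i=\Pi(x_i^{-1}z)$ is a subset of $\Pi(y^{-1}z)$, and $\Pi(m^{-1}z)=\bigcup_iJ_i$.
\end{cor}

\begin{proof}
The face $C(z)$ of $C(c)$ contains an interior point of $C(x_i)$, hence all of $C(x_i)$. Lemma~\ref{lem:support} gives $x_i\leq z$, and Proposition~\ref{prop:boolean} gives $J_i\subseteq\Pi(y^{-1}z)$. Let $J=\bigcup_iJ_i$, and define $m$ by $m^{-1}z=(y^{-1}z)_J$. Then $y\leq m\leq x_i$, and $y\ll m$ by Proposition~\ref{prop:boolean}. The formula for $\AM(m)$ follows from~\eqref{eq:perp}.
\end{proof}

\section{Common bounds in noncrossing partition posets}\label{sec:bounds}

For $X\subseteq[1,c]_T$, let $L(X)$ be the set of lower bounds of $X$ in $[1,c]_T$. In particular $L(\emptyset)=[1,c]_T$.

\subsection{Lower bounds and faces}
The cone $C_X$ need not be simplicial, and its rays need not be spanned by roots. The faces through which a lower bound passes have both properties.

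\begin{theorem}\label{thm:faces}
Let $X\subseteq[1,c]_T$ be nonempty and let $y\in L(X)$. There is $\bar y\in L(X)$ such that $y\ll\bar y$ and
\[C(\bar y)=\bigcap_{x\in X}C(\supp_x(y)).\]
This cone is the smallest face of $C_X$ containing $C(y)$.
\end{theorem}

\begin{proof}
Write $x_y=\supp_x(y)$ and $F=\bigcap_{x\in X}C(x_y)$. This is a face of $C_X$. Let $m$ be given by Corollary~\ref{cor:meet} for $y$ and the family $(x_y)_{x\in X}$. Then $m\in L(X)$, $y\ll m$, and
\[C(m)\subseteq F\subseteq\bigcap_{x\in X}\AM(x_y)=\AM(m).\]
To prove that $F=C(m)$, we check that $F$ satisfies the inequality of each facet of $C(m)$.

Let $C(m')$ be such a facet, with $m'\sqsubset m$. Suppose that $m'\ll x_y$ for all $x\in X$. Corollary~\ref{cor:meet}, applied to $m'$ and the same family, gives an element $m''$ with $m'\ll m''$ and $\AM(m'')=\AM(m)$. Then $m''=m$ by Theorem~\ref{thm:gobet}. This is absurd, since $C(m')$ misses the interior of $C(m)$.

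So for some $x\in X$, the cone $C(m')$ lies in a proper face of $C(x_y)$. Some coordinate form $\lambda$ of the basis $\Pi(x_y)$ therefore vanishes on $C(m')$. It is nonnegative on $F$. It does not vanish on all of $C(m)$, because $y\ll x_y$. Hence $\lambda\geq0$ is the inequality of the facet $C(m')$ inside $\AM(m)$, and it holds on $F$.

Thus $F=C(m)$, and we set $\bar y=m$. Since $C(y)$ meets the interior of $F$, no smaller face contains it.
\end{proof}

If $y\leq y'$ in $L(X)$, then $C(\bar y)$ is a face of $C(\bar y')$, so $\bar y\sqsubset\bar y'$. The map $y\mapsto\bar y$ is therefore a closure operator on $L(X)$. Its fixed points, which we call \emph{closed}, are the lower bounds whose cone is a face of $C_X$. Every maximal lower bound is closed.

\subsection{A lattice of finite height}
The sets $L(X)$, ordered by inclusion, form a complete lattice, the \emph{Dedekind--MacNeille completion} of $[1,c]_T$. The map $x\mapsto L(\{x\})$ is a poset embedding into it that preserves all existing meets and joins~\cite[Chapter 7]{DP}.

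\begin{theorem}\label{thm:finite}
Let $(W,S)$ have rank $n$.
\begin{enumerate}
\item Two elements $x,x'\in[1,c]_T$ have at most $2^{\ell_T(x)+\ell_T(x')}$ maximal lower bounds.
\item Every $X\subseteq[1,c]_T$ has at most $4^{n^2}$ maximal lower bounds, and $L(X)=L(X_0)$ for some subset $X_0\subseteq X$ with at most $4^{n^2}$ elements.
\item The Dedekind--MacNeille completion of $[1,c]_T$ has height at most $4^{n^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:faces}, the cone of a maximal lower bound is the intersection of a face of $C(x)$ and a face of $C(x')$. An element is determined by its cone, so it suffices to count pairs of faces.

(2) When $L=L(X)$ has finitely many maximal elements, define its weight by
\[\mathrm{wt}(L)=\sum_{z\text{ maximal in }L}4^{\,n\,\ell_T(z)}.\]
This is a positive integer, and $\mathrm{wt}(L(\emptyset))=4^{n^2}$.

Add an element $x$ to $X$. Each maximal element of $L(X\cup\{x\})$ is a maximal lower bound of a pair $\{z,x\}$, with $z$ maximal in $L(X)$. If $z\leq x$, this pair contributes only $z$. Otherwise $x\neq c$, and by (1) the pair contributes at most $2^{2n-1}$ elements, all of length less than $\ell_T(z)$. Their total weight is at most half that of $z$. Hence $L(X\cup\{x\})$ has finitely many maximal elements, and its weight is strictly smaller than that of $L(X)$ unless the two sets are equal.

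Now let $X$ be arbitrary. Start from the empty set, and keep adding an element of $X$ that shrinks the set of lower bounds, for as long as there is one. The process stops after fewer than $4^{n^2}$ steps, at a subset $X_0$ with $L(X_0)=L(X)$. The number of maximal elements of $L(X)$ is at most its weight, hence at most $4^{n^2}$.

(3) Suppose that $L(Y)\subsetneq L(X)$. By (2) we may take $Y$ finite. Then $L(Y)=L(X\cup Y)$, and adding the elements of $Y$ one at a time shows that $\mathrm{wt}(L(Y))<\mathrm{wt}(L(X))$.
\end{proof}

Together with the Kreweras complement, this proves Theorem~\ref{main_2}.

\subsection{The lattice property up to homotopy}
Recall that if two order-preserving maps $f,g$ between posets satisfy $f\leq g$, then they induce homotopic maps of order complexes~\cite[1.3]{Quillen}.

\begin{theorem}\label{thm:contractible}
Let $X,Y\subseteq[1,c]_T$ be nonempty, and let $I$ be the set of those $z\in L(X)$ that lie above every element of $Y$. If $I$ is nonempty, then it is contractible.
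\end{theorem}

\begin{proof}
The closure operator $z\mapsto\bar z$ preserves $I$. Let $F$ be the smallest face of $C_X$ containing all the cones $C(y)$ with $y\in Y$. For every $z\in I$, it is a face of $C(\bar z)$. So $F=C(m)$ for some $m\sqsubset\bar z$, and $m$ does not depend on $z$ since it is determined by $F$. By Lemma~\ref{lem:support} we have $y\leq m$ for all $y\in Y$, so $m\in I$. The inequalities $z\leq\bar z\geq m$ give a homotopy from the identity of $I$ to a constant map.
\end{proof}

\section{Poset embeddings and the quiver of a family}\label{sec:maps}

\subsection{Unfolding}
We use the unfolding of~\cite[Section 4]{Wegener}, of the kind studied in~\cite{Muhlherr,Crisp}. It provides a finite set $A$, a unit vector $v\in\R^A$ with positive entries, and symmetric $A\times A$ matrices $D_m$ with entries in $\{0,1,2\}$, one for each label $m\geq2$ of $W$, such that $D_mv=2\cos(\pi/m)v$.

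Let $\wh W$ be the Coxeter group with simple roots $\alpha_{s,a}$, for $(s,a)\in S\times A$, and Tits form given by
\[\wh B(\alpha_{s,a},\alpha_{s,b})=\delta_{ab},\qquad2\wh B(\alpha_{s,a},\alpha_{t,b})=-(D_{m_{st}})_{ab}\quad(s\neq t).\]
Its labels lie in $\{2,3,\infty\}$. There is a homomorphism $w\mapsto\wh w$ from $W$ to $\wh W$, sending $s$ to the product of the commuting reflections with roots $\alpha_{s,a}$, $a\in A$.

The element $\wh c$ is a Coxeter element of $\wh W$, and we write $\wh\varphi$ for its Euler form. Each $\wh t$, for $t\in T$, is a product of $|A|$ commuting reflections. It follows that $x\mapsto\wh x$ is an order-preserving map from $[1,c]_T$ to the noncrossing partitions of $\wh c$, and that it multiplies lengths by $|A|$. All of Section~\ref{sec:cones} applies to $\wh W$.

Define linear maps by $\iota(\alpha_s)=\sum_av_a\alpha_{s,a}$ and $\pi(\alpha_{s,a})=v_a\alpha_s$. The eigenvector equation shows, by a check on simple roots and simple reflections, that
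\begin{equation}\label{eq:unfold}
\iota\,w=\wh w\,\iota,\qquad\pi\,\wh w=w\,\pi,\qquad\pi\iota=\mathrm{Id},\qquad\wh\varphi(\xi,\iota u)=\varphi(\pi\xi,u).
\end{equation}
For each positive root $\beta$ choose an expression $\beta=w(\alpha_s)$, and put $\beta_a=\wh w(\alpha_{s,a})$. We call $\{\beta_a\mid a\in A\}$ the \emph{block} of $\beta$. It consists of pairwise orthogonal roots, whose reflections multiply to $\wh{s_\beta}$. We have
\[\iota\beta=\sum_av_a\beta_a,\qquad\pi\beta_a=v_a\beta.\]
Since $\pi$ preserves the sign of a root, the $\beta_a$ are positive. Distinct roots have disjoint blocks.

\begin{lemma}\label{lem:blocks}
For $x\in[1,c]_T$, the set $\Pi(\wh x)$ is the union of the blocks of the roots in $\Pi(x)$. In particular $\pi$ maps $C(\wh x)$ into $C(x)$, while $\iota$ maps $C(x)$ into $C(\wh x)$ and interior points to interior points.
\end{lemma}

\begin{proof}
We first show that $y\sqsubset x$ implies $\wh y\sqsubset\wh x$. We may assume that $y=xs_\gamma$ is covered by $x$, with $\gamma$ positive. Then $x(\gamma)<0$ by Lemma~\ref{lem:cover}. Applying $\pi$ shows that $\wh x(\gamma_a)<0$ for all $a$. Pass from $\wh x$ to $\wh y$ by multiplying on the right by the reflections $s_{\gamma_a}$, one at a time. The roots $\gamma_a$ are orthogonal, so at each step the current element still sends the next one to a negative root. By Lemma~\ref{lem:cover}, each step goes down in the order $\sqsubset$.

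Now let $\beta\in\Pi(x)$. Then $\Pi(\wh{s_\beta})\subseteq\Pi(\wh x)$, and $\Pi(\wh{s_\beta})$ is the block of $\beta$ by Theorem~\ref{thm:wegener}. These blocks account for all $|A|\,\ell_T(x)$ elements of $\Pi(\wh x)$.
\end{proof}

\subsection{Quiver representations}
Let $Q$ be the acyclic quiver on $S\times A$ with $(D_{m_{st}})_{ab}$ arrows from $(t,b)$ to $(s,a)$ whenever $s$ precedes $t$ in $c$. For finite-dimensional complex representations of $Q$ we have
\[\wh\varphi(\underline{\dim}\,M,\underline{\dim}\,N)=\dim\Hom(M,N)-\dim\Ext(M,N).\]
Write $M\perp N$ when $\Hom(M,N)=0=\Ext(M,N)$. A \emph{wide} subcategory is one closed under kernels, cokernels and extensions. We need the following facts; see~\cite{IS,HK}, and~\cite{CB,Schofield} for perpendicular categories.

\begin{enumerate}
\item[(Q1)] The reflections $s_\xi\leq\wh c$, with $\xi$ positive, correspond to the exceptional representations $E_\xi$ of dimension vector $\xi$. A word $s_{\xi_1}\cdots s_{\xi_k}$ in these is a reduced reflection factorization of some $z\leq\wh c$ if and only if $E_{\xi_i}\perp E_{\xi_j}$ for all $i<j$.
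\item[(Q2)] The wide subcategory $\cW(z)$ generated by these $E_{\xi_i}$ depends only on $z$, and $z\mapsto\cW(z)$ is a poset embedding. The simple objects of $\cW(z)$ are exceptional, and in a suitable order they also give a factorization of $z$ as in (Q1).
\item[(Q3)] For $z\leq z'\leq\wh c$, an object $M\in\cW(z')$ lies in $\cW(z)$ if and only if $M\perp N$ for every simple object $N$ of $\cW(z^{-1}z')$.
\end{enumerate}

The dimension vectors of the simple objects of $\cW(z)$ lie in $C(z)$. They generate this cone, since every $E_\xi$ with $s_\xi\leq z$ has a composition series in $\cW(z)$. So the simple objects of $\cW(z)$ are the $E_\xi$ with $\xi\in\Pi(z)$.

\subsection{The cone determines the order}

\begin{theorem}\label{thm:embed}
Let $x,y\in[1,c]_T$. If $C(y)\subseteq C(x)$, then $y\leq x$. Consequently the four conditions in~\eqref{eq:impl} are equivalent.
\end{theorem}

\begin{proof}
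Replacing $x$ by a suitable $x_J$, we may assume that $C(y)$ meets the interior of $C(x)$.

We first show that $\wh y\leq\wh x$. Let $\beta\in\Pi(y)$. Then $\sum_av_a\beta_a=\iota\beta$ lies in $C(\wh x)$, and this cone is rational. So there are positive integers $n_a$ such that $d=\sum_an_a\beta_a$ is a sum of elements of $\Pi(\wh x)$. Hence some object of $\cW(\wh x)$ has dimension vector $d$.

By (Q3), membership in $\cW(\wh x)$ is an open condition on the affine space of representations of dimension vector $d$, and we have just seen that it is not empty. The representation $E=\bigoplus_aE_{\beta_a}^{\,n_a}$ has no self-extensions by (Q1), because the reflections $s_{\beta_a}$ commute. Its orbit is therefore dense, and $E\in\cW(\wh x)$. So all the simple objects of $\cW(\wh y)$ lie in $\cW(\wh x)$, and $\wh y\leq\wh x$ by (Q2).

We now return to $W$. Let $z=\supp_c(x)$. Lemma~\ref{lem:support}, applied in $c$, gives $y\leq z$. Some point of $C(y)$ is interior to $C(x)$, and hence also to $C(z)$. By Lemma~\ref{lem:blocks}, its image under $\iota$ shows that $\wh y\ll\wh x$ and $\wh y\ll\wh z$. Proposition~\ref{prop:boolean}, applied in $\wh W$, gives
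\[\Pi\big(\wh{x^{-1}z}\big)\subseteq\Pi\big(\wh{y^{-1}z}\big).\]
By Lemma~\ref{lem:blocks}, $\Pi(x^{-1}z)\subseteq\Pi(y^{-1}z)$. Thus $x^{-1}z\leq y^{-1}z$, that is, $y\leq x$.
\end{proof}

\begin{cor}\label{cor:pairwise}
Let $\beta^1,\dots,\beta^k$ be distinct positive roots whose reflections $t_1,\dots,t_k$ lie below $c$. Assume that $E_{\beta^i_a}\perp E_{\beta^j_b}$ for all $i<j$ and all $a,b\in A$. Then $t_1\cdots t_k$ is a $T$-reduced expression of an element of $[1,c]_T$.
\end{cor}

\begin{proof}
By induction, $y=t_1\cdots t_{k-1}$ lies in $[1,c]_T$ and has length $k-1$. Let $x=ct_k$. For $i<k$, every $E_{\beta^i_a}$ lies in $\cW(\wh x)$ by (Q3), so $\beta^i_a\in C(\wh x)$. Applying $\pi$ gives $\beta^i\in C(x)$, and so $t_i\leq x$ by Theorem~\ref{thm:embed}. Then $P(y)\subseteq P(x)$ by Theorem~\ref{thm:wegener}, and Theorem~\ref{thm:embed} gives $y\leq x=ct_k$. Hence $yt_k$ lies below $c$ and has length $k$.
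\end{proof}

\subsection{The quiver of a family}
Let $X\subseteq[1,c]_T$ be nonempty. By Theorem~\ref{thm:embed}, the vertices of $\Delta_X$ are the roots of the reflections that are closed elements of $L(X)$.

\begin{lemma}\label{lem:hom}
Let $\beta\neq\gamma$ be vertices of $\Delta_X$. Either $\varphi(\beta,\gamma)\leq-1$, or $\varphi(\beta,\gamma)=0$ and $E_{\beta_a}\perp E_{\gamma_b}$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
We claim that each $E_{\beta_a}$ is a simple object of the wide subcategory $\cW_X=\bigcap_{x\in X}\cW(\wh x)$. Put $t=s_\beta$ and $z=\supp_c(t)$. For $x\in X$ put $x_t=\supp_x(t)$ and $J_x=\Pi(x_t^{-1}z)$. We have $\bar t=t$, and $\bar t$ was constructed by Corollary~\ref{cor:meet}. Therefore
\begin{equation}\label{eq:union}
\bigcup_{x\in X}J_x=\Pi(t^{-1}z).
\end{equation}

Let $M\in\cW_X$ be a nonzero subrepresentation of $E_{\beta_a}$, and let $x\in X$. By Lemma~\ref{lem:blocks}, $\cW(\wh{x_t})$ consists of the objects of $\cW(\wh x)$ whose composition factors lie in a given set of simple objects. It contains $E_{\beta_a}$, so it contains $M$. By (Q3), $M$ lies in $\cW(\wh z)$ and satisfies $M\perp E_{\eta_b}$ for all $\eta\in J_x$ and $b\in A$. This holds for every $x\in X$, so~\eqref{eq:union} and (Q3) give $M\in\cW(\wh t\,)$. In that category $E_{\beta_a}$ is simple. Hence $M=E_{\beta_a}$, which proves the claim.

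The same applies to $\gamma$. Thus $E_{\beta_a}$ and $E_{\gamma_b}$ are non-isomorphic simple objects of $\cW_X$, and $\Hom(E_{\beta_a},E_{\gamma_b})=0$. By~\eqref{eq:unfold}, for every $a\in A$,
\[v_a\,\varphi(\beta,\gamma)=\wh\varphi(\beta_a,\iota\gamma)=-\sum_{b\in A}v_b\dim\Ext(E_{\beta_a},E_{\gamma_b}).\]
If $\varphi(\beta,\gamma)=0$, all these extension groups vanish. Otherwise, choosing $a$ with $v_a$ minimal gives $\varphi(\beta,\gamma)\leq-1$.
\end{proof}

\begin{theorem}\label{thm:quiver}
The quiver $\Delta_X$ is finite. The map $m\mapsto\Pi(m)$ is a poset isomorphism from the closed elements of $L(X)$ onto the acyclic subsets of $\Delta_X$. In particular, it matches the maximal lower bounds of $X$ with the maximal acyclic subsets, and $X$ has a meet if and only if $\Delta_X$ has no oriented cycle.
\end{theorem}

\begin{proof}
Let $m$ be closed. The edges of $C(m)$ are extremal rays of $C_X$, so $\Pi(m)$ is a set of vertices of $\Delta_X$. It is acyclic by Theorem~\ref{thm:gobet}. Between closed elements the orders $\leq$ and $\sqsubset$ agree, so $m\mapsto\Pi(m)$ is a poset embedding.

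Each vertex of $\Delta_X$ lies in $\Pi(m)$ for some maximal lower bound $m$. By Theorem~\ref{thm:finite}, the quiver is finite.

Let $J$ be an acyclic subset. Number it as $\beta^1,\dots,\beta^k$ so that $\varphi(\beta^i,\beta^j)=0$ for $i<j$. By Lemma~\ref{lem:hom} and Corollary~\ref{cor:pairwise}, $s_{\beta^1}\cdots s_{\beta^k}$ is a $T$-reduced expression of some $y\in[1,c]_T$. For each $x\in X$ its letters lie in $P(x)$. So $P(y)\subseteq P(x)$, and $y\in L(X)$ by Theorem~\ref{thm:embed}. The roots in $J$ span extremal rays of $C_X$ inside the face $C(\bar y)$, hence $J\subseteq\Pi(\bar y)$. Then $(\bar y)_J$ is closed and $\Pi((\bar y)_J)=J$. This proves surjectivity.

Maximal lower bounds are the maximal closed elements. Since every single vertex is acyclic, there is a unique maximal acyclic subset exactly when $\Delta_X$ itself is acyclic.
\end{proof}

\begin{rmq}
Let $u$ be the sum of the $k$ vertices of an oriented cycle of $\Delta_X$. Lemma~\ref{lem:hom} gives $B(u,u)=\varphi(u,u)\leq k-k=0$. This cannot happen when $W$ is finite, so Theorem~\ref{thm:quiver} contains the lattice property in finite type~\cite{Bessis,BW}.
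\end{rmq}

\section{Applications}\label{sec:appl}

\subsection{Every quiver occurs}

\begin{prop}\label{prop:univ}
Let $\Delta$ be a quiver on $\{1,\dots,k\}$ without loops or repeated arrows. There are a simply laced Coxeter system of rank $2k$, a Coxeter element $c$ and a subset $X\subseteq[1,c]_T$ such that $\Delta_X\cong\Delta$.
\end{prop}

\begin{proof}
Take generators $a_1,\dots,a_k,d_1,\dots,d_k$. Join $d_i$ to $a_j$ in the Coxeter diagram when $i=j$ or $i\to j$ is an arrow of $\Delta$, and put no other edge. Let $c=a_1\cdots a_kd_1\cdots d_k$ and $\beta^i=\alpha_{a_i}+\alpha_{d_i}$. The $a_j$ commute with each other, and so do the $d_j$. Hence
\[x_i=\Big(\prod_{j\neq i}a_j\Big)(a_id_ia_i)\Big(\prod_{j\neq i}d_j\Big)\]
lies below $c$. The cone $C(x_i)$ consists of the nonnegative vectors having equal coordinates on $\alpha_{a_i}$ and $\alpha_{d_i}$. For $X=\{x_1,\dots,x_k\}$, the cone $C_X$ is therefore simplicial, with edges spanned by the $\beta^i$. For $i\neq j$ we have $\varphi(\beta^i,\beta^j)=2B(\alpha_{d_i},\alpha_{a_j})$, which is nonzero exactly when $i\to j$.
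\end{proof}

When $\Delta$ is an oriented $2$-cycle, we get two elements with two maximal lower bounds in type $\widetilde A_3$. A direct product of $k$ copies has rank $n=4k$ and contains two elements with $2^{n/4}$ maximal lower bounds. So the bound for pairs in Theorem~\ref{main_2} has to be exponential.

The closure operator and Theorem~\ref{thm:quiver} also show that $L(X)\setminus\{1\}$ is homotopy equivalent to the simplicial complex of acyclic subsets of $\Delta_X$. If all arrows come in opposite pairs, this complex is an arbitrary finite flag complex. Thus the posets $L(X)\setminus\{1\}$ realize the homotopy types of all finite complexes, in contrast with Theorem~\ref{thm:contractible}.

\subsection{Reflection length in the subgroups $P(x)$}
By Theorem~\ref{thm:embed}, every $y\in[1,c]_T$ with $P(y)\subseteq P(x)$ lies below $x$. It is conjectured in~\cite[Conjecture 6.6]{Gobet} that $P(x)$ also contains the letters of every $T$-reduced expression of any of its elements. We show that it may contain no such expression.

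\begin{prop}\label{prop:counter}
Let $W=\langle s\rangle*\langle e_1,e_2,e_3,e_4\rangle\cong\mathbb Z/2*(\mathbb Z/2)^4$ and $c=e_1e_2e_3e_4s$. There is $x\in[1,c]_T$ such that $\ell_T(x^5)\leq10$, while $x^5$ is not a product of fewer than $12$ reflections of $P(x)$.
\end{prop}

\begin{proof}
Put $g=se_1se_1e_2s$ and
\[r_1=e_1,\qquad r_2=se_2s,\qquad r_3=se_1se_3se_1s,\qquad r_4=ge_4g^{-1}.\]
Multiplying out gives
\[r_4r_3r_2r_1s=g\,e_4\,s\,e_1e_2e_3\,g^{-1}=hch^{-1},\qquad\text{where }h=ge_1e_2e_3.\]
Let $w=r_4r_3r_2r_1$. Then $x=h^{-1}wh$ lies below $c$, and $P(x)=h^{-1}\langle r_1,\dots,r_4\rangle h$ by Theorem~\ref{thm:wegener}.

Write $e=e_1e_2e_3e_4$. Then $c^5=e\cdot(se)^2s(es)^2$ is a product of five reflections. Since $x$ is $c$ times a reflection, $x^5$ is $c^5$ times five reflections. So $\ell_T(x^5)\leq10$.

In the basis $(\alpha_s,\alpha_{e_1},\dots,\alpha_{e_4})$, the roots of $r_1,\dots,r_4$ are
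\[(0,1,0,0,0),\quad(2,0,1,0,0),\quad(8,4,0,1,0),\quad(50,28,4,0,1).\]
The values of $B$ on the pairs $12,13,14,23,24,34$ are $-2,-4,-22,-2,-12,-2$. All are at most $-1$. By~\cite[Theorem 4.4]{Dyer} the $r_i$ are canonical generators, and they generate a universal Coxeter group.

It remains to bound the reflection length of $w^5$ in this group from below; the bound is a case of a formula of Lotz~\cite{Lotz}, and we include a proof. By~\cite[Theorem 1.1]{Dyer_refn}, that length is the least number of letters one must delete from the word $(r_4r_3r_2r_1)^5$ to obtain the identity. Write the $20$ letters around a circle. The surviving letters cancel along $p$ noncrossing chords, each joining two equal letters. These chords cut the disc into $p+1$ regions, which share out the $20$ arcs between consecutive letters. Going around a region, the index of the letter drops by one modulo $4$ along each arc, and it is unchanged along each chord. So each region has a positive multiple of $4$ arcs. Hence $p\leq4$, and at least $20-2p\geq12$ letters are deleted.
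\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{On the lattice property}
Theorem~\ref{main_1} turns the lattice property into a statement about infinitely many finite quivers.

\begin{question}
For which Coxeter diagrams and Coxeter elements is $\Delta_{\{x,y\}}$ acyclic for all $x,y\in[1,c]_T$? Is it enough to examine the intervals of length four?
\end{question}

\subsection{On the completion}
The bound $4^{n^2}$ comes from a crude count, and we know no example that comes near it.

\begin{question}
Is the height of the Dedekind--MacNeille completion of $[1,c]_T$ bounded by a polynomial in $n$?
\end{question}

If $[1,c]_T$ is to be a subposet of the lattice of simple elements of a quasi-Garside monoid, as in~\cite{MS}, then its completion must have finite height. Theorem~\ref{main_2} shows that this condition always holds.

\begin{question}
Does every dual Artin group embed in a quasi-Garside group whose lattice of simple elements contains $[1,c]_T$?
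\end{question}

\end{document}
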